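\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}

\title[Skyrmion strings in three-dimensional chiral magnets]{Skyrmion strings in three-dimensional chiral magnets:\\ minimality, existence in films of every thickness,\\ and the energy barrier}
\author{Claude}
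\date{Autonomous unpublished manuscript}
\keywords{Micromagnetics, Dzyaloshinskii--Moriya interaction, Skyrmion strings, Bloch points, Calibrations}

\begin{abstract}
We study skyrmions in the three-dimensional micromagnetic energy with bulk Dzyaloshinskii--Moriya interaction (DMI), a perpendicular field $h$, and the full stray field. No thin-film limit is taken and no symmetry is imposed. For the bulk crystal, we prove that straight strings are the only minimizers in their topological class whenever $h\ge9\kappa^2$, where $\kappa$ is the DMI constant. For films with free surfaces, we prove that in a strong field the minimum in the skyrmion class is attained, for every thickness $L$, by a magnetization without singularities that is locally stable against all perturbations. Finally, we compute the energy barrier that protects this state. To leading order and uniformly in $L$, it equals $8\pi\kappa^2h^{-3/2}\tanh(\sqrt h\,L)/\log(h/\kappa^2)$. It is therefore proportional to the thickness only for very thin films, and saturates for thicker ones.
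\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skyrmions beyond the thin-film limit}

The skyrmions observed in cubic helimagnets such as FeGe are strings that cross a sample many times thicker than the exchange length \cite{Yu}. Their mathematical theory is essentially planar. Davoli, Di Fratta, Praetorius, and Ruggeri \cite{DDPR} derived the planar model with bulk DMI as the limit of vanishing thickness, and found skyrmions numerically in both the three-dimensional and the reduced model. This raises two questions. Does the three-dimensional energy have stable skyrmions when the thickness is not small? If it does, how stable are they?

Let $\Omega_L:=\R^2\times(0,L)$, with points $(x,z)$, and let
\[
\mathcal M_L:=\{m:\Omega_L\to\Sp \;:\; m-e_3\in H^1(\Omega_L,\R^3)\}.
\]
We use the units of \cite{DDPR}, apply a field along $e_3$, and subtract the energy of the saturated state $m\equiv e_3$. Up to a horizontal divergence, the result is
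\begin{equation}\label{eq:G}
\cG_L(m):=\int_{\Omega_L}\Big(\frac12|\nabla m|^2+\kappa\,(m-e_3)\cdot\curl m+h(1-m_3)\Big)
+\frac12\int_{\R^3}\big|h_{\mathsf d}[(m-e_3)\chi_{\Omega_L}]\big|^2 .
\end{equation}
Here $\kappa\ne0$, and $h>0$ is the internal field, that is, the applied field minus the demagnetizing field $1$ of the saturated film. The operator $-h_{\mathsf d}$ is the orthogonal projection of $L^2$ onto gradient fields. The two faces of the film are free. To describe the bulk crystal, we replace both $\Omega_L$ and $\R^3$ by $\R^2\times(\R/L\mathbb Z)$, and write $\cG_L^{\rm per}$ for the energy.

For almost every $z$, the slice $m(z):=m(\cdot,z)$ has an integer degree
\[
\deg m(z):=\frac1{4\pi}\int_{\R^2}J\dd x,\qquad J:=m\cdot(\partial_1m\times\partial_2m).
\]
The \emph{skyrmion class} is
\[
\mathcal A_L:=\{m\in\mathcal M_L:\ \deg m(z)=-1\text{ for a.e. }z\}.
\]
It contains every continuous $m\in\mathcal M_L$ that tends to $e_3$ at infinity and is homotopic to a skyrmion string. In contrast to the planar case, the degree does not split the energy space into components. Point singularities, called \emph{Bloch points}, have finite energy, and the degree of the slices jumps across them.

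\subsection{State of the art}

In the plane, the relevant energy is
\begin{equation}\label{eq:planar}
\int_{\R^2}\Big(\frac12|\nabla v|^2+\kappa\,(v-e_3)\cdot\curl v+h(1-v_3)\Big)\dd x .
\end{equation}
Its axisymmetric critical points were computed by Bogdanov and Hubert \cite{BH}. Melcher \cite{Melcher} proved that minimizers of degree $-1$ exist, and Li and Melcher \cite{LM} proved local stability of the axisymmetric solution in strong fields. Uniqueness and symmetry of planar minimizers were settled recently, for various potentials, by Duan \cite{Duan}, Li \cite{Li}, and Di Fratta, Muratov, Simon, and Slastikov \cite{DMSS}. In particular, Duan shows by a calibration that for $h\ge\kappa^2$ the minimizers of \eqref{eq:planar} of degree $-1$ are the translates of one Bloch skyrmion. We call it $v_*$ and denote its energy by $F_*$. Skyrmions near the conformal limit are described in \cite{BMS,GW}, and their collapse and lifetime in \cite{BMSl}.

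In three dimensions, the picture rests on simulations and experiments. Strings twist near free surfaces \cite{RBB}, and they are destroyed by Bloch points that travel along them \cite{Milde,Birch}. We know of no existence or minimality theorem for them at arbitrary thickness. There are two obstacles. First, the DMI contains the term $-\kappa\,\partial_zm\cdot(e_3\times m)$, which has no sign and is linear in $\partial_z m$. Planar minimality therefore says nothing about strings that bend or twist. Second, the class $\mathcal A_L$ is not weakly closed. Already for the Dirichlet energy, minimization among continuous maps into $\Sp$ suffers from a gap phenomenon, and its relaxation can have singular minimizers \cite{HL,BBC,HLP}.

\subsection{Contributions of the present work}

The first result is a sharp lower bound in the bulk. It holds for all maps of finite energy, including those with Bloch points.

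\begin{theorem}\label{thm:bulk}
Let $h\ge9\kappa^2$ and $L>0$. Every $m:\R^2\times(\R/L\mathbb Z)\to\Sp$ with $m-e_3\in H^1$ satisfies
\[
\cG^{\rm per}_L(m)\ \ge\ -F_*\int_0^L\deg m(z)\dd z .
\]
Equality holds if and only if $m\equiv e_3$ or $m(x,z)=v_*(x-x_0)$ for some $x_0\in\R^2$. In particular, the straight strings are the only minimizers among maps whose slices have degree $-1$.
\end{theorem}

\begin{remark}
We do not claim that the constant $9$ is optimal. However, for $h<\kappa^2$ the saturated state is unstable to a conical spiral along $e_3$, and the energy is unbounded below if $\kappa L\in2\pi\mathbb Z$. The planar theorem of \cite{Duan} still holds for some of these fields, so the three-dimensional threshold is strictly larger than the planar one.
\end{remark}

In a film, the straight string violates the natural boundary condition and carries surface charges, so it is no longer a critical point. The second result shows that a stable skyrmion exists nevertheless, under a condition that does not involve the thickness.

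\begin{theorem}\label{thm:film}
There is a universal constant $C_0$ with the following property. If $h\ge C_0(1+\kappa^2)$, then for every $L>0$ the energy $\cG_L$ attains its minimum over $\mathcal A_L$. Every minimizer is continuous in $\overline{\Omega_L}$, is smooth in $\Omega_L$, and tends to $e_3$ uniformly as $|x|\to\infty$. Moreover, it is an $H^1$-local minimizer of $\cG_L$ in all of $\mathcal M_L$, with no topological constraint.
\end{theorem}

The third result measures this stability. For a minimizer $m$, define the \emph{energy barrier}
\[
\mathfrak B(m):=\inf\Big\{\max_{0\le\tau\le1}\cG_L(u_\tau)-\cG_L(m)\Big\},
\]
where the infimum runs over all $H^1$-continuous paths in $\mathcal M_L$ with $u_0=m$ and $u_1\equiv e_3$.

\begin{theorem}\label{thm:barrier}
Every minimizer $m$ in Theorem~\ref{thm:film} satisfies
\begin{equation}\label{eq:barrier}
\mathfrak B(m)=(1+o(1))\,\frac{8\pi\kappa^2}{h^{3/2}\log(h/\kappa^2)}\,\tanh\big(\sqrt h\,L\big),
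\end{equation}
where $o(1)\to0$ as $(1+\kappa^2)/h\to0$, uniformly in $L>0$ and in $m$.
\end{theorem}

\begin{remark}
For $L\ll h^{-1/2}$, the right-hand side of \eqref{eq:barrier} is asymptotic to $(4\pi-F_*)L$, which is the prediction of the planar model. For $L\gg h^{-1/2}$ it does not depend on $L$, and the planar model overestimates the barrier by the factor $\sqrt h\,L$. Our optimal path pinches the string at one face of the film and then moves the resulting Bloch point to the other face. Singularities occur on every path: $\int_0^L\deg u_\tau(z)\dd z$ varies continuously from $-L$ to $0$, whereas it lies in $L\mathbb Z$ for continuous maps that tend to $e_3$.
\end{remark}

\begin{remark}
Theorems~\ref{thm:film} and \ref{thm:barrier} concern a laterally infinite film in a strong field. We do not prove that the minimizer in the film is unique or axisymmetric.
\end{remark}

The proof of Theorem~\ref{thm:bulk} is a calibration. Its planar part, a weighted topological density plus a divergence, is the idea of \cite{Duan}. The use of quadratic null Lagrangians for maps from three dimensions into $\Sp$ goes back to \cite{Lin}. The new ingredient is a null Lagrangian built from a \emph{horizontal} component of the topological current. It absorbs the twisting part of the DMI and is insensitive to Bloch points. It can be used only if the planar profile satisfies an additional inequality, which we prove in Proposition~\ref{prop:profile}.

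In a film, the same identity reduces the effect of the twist to two boundary layers. This is why our estimates are uniform in $L$. We then combine the rigidity estimate of Bernand-Mantel, Muratov, and Simon \cite{BMS}, and a slice expansion in the spirit of that paper, with a one-dimensional estimate for the radius of the string as a function of the height.

\subsection{Outline}

Section~\ref{sec:cal} contains the calibration and the proof of Theorem~\ref{thm:bulk}. Section~\ref{sec:slices} describes slices of low energy. Theorems~\ref{thm:film} and \ref{thm:barrier} are proved in Sections~\ref{sec:film} and \ref{sec:barrier}.

\section{A three-dimensional calibration: Proof of Theorem~\ref{thm:bulk}}\label{sec:cal}

Reflecting all three space variables changes the sign of $\kappa$, so we assume $\kappa>0$. We measure lengths in units of $h^{-1/2}$ and set
\[
k:=\kappa/\sqrt h,\qquad \mu:=1/h,\qquad \ell:=\sqrt h\,L .
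\]
Then $\sqrt h\,\cG_L$ becomes
\begin{equation}\label{eq:E}
E(m)=\int_0^\ell\Big(F(m(z))+\frac12\|\partial_zm\|^2\Big)\dd z-kT(m)+\mu W(m).
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(\R^2)$, and $F$ is \eqref{eq:planar} with $(\kappa,h)$ replaced by $(k,1)$. The term $W\ge0$ is the last term of \eqref{eq:G}, and
\[
T(m):=\int_{\Omega_\ell}\partial_zm\cdot(e_3\times m).
\]

In this section $0<k\le1/3$. The only fact we take from the planar theory is that $F$ has a smooth critical point of finite energy,
\[
v_*=\sin\theta(r)\,\frac{e_3\times x}{r}+\cos\theta(r)\,e_3,\qquad r=|x|,
\]
whose profile $\theta$ decreases strictly from $\theta(0)=\pi$ to $0$; see \cite{Li}, and also \cite{Duan,LM}. The profile solves
\begin{equation}\label{eq:ode}
\theta''+\frac{\theta'}r-\frac{\sin\theta\cos\theta}{r^2}+\frac{2k\sin^2\theta}{r}-\sin\theta=0 .
\end{equation}
We put $\sigma:=\sin(\theta/2)$, $\gamma:=\cos(\theta/2)$, $a:=-\theta'$, $b:=\sin\theta/r$, and
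\[
A:=\frac a{2\sigma},\qquad t:=\frac b{2\sigma}=\frac\gamma r,\qquad p:=A-t,\qquad
y:=p-\frac{1-p^2}{2t},\qquad \Xi:=\frac{1+ty}{A}.
\]
Note that $A^2=t^2+2ty+1$ and $\sigma'=-\sigma\gamma A$.

\begin{proposition}\label{prop:profile}
For all $r>0$ we have $a>b>0$, $|\Xi|\le1$, and
\begin{equation}\label{eq:key}
y^2+\frac{\gamma^2}9\le\frac{17}{18}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: $p>0$.} Let $d:=a-b$. By \eqref{eq:ode},
\[
d'=-\frac{2\sigma^2}r\,d+(2kb-1)\sin\theta,\qquad rb'=-(b+a\cos\theta),\qquad
\Big(\log\frac\sigma t\Big)'=-\frac d{\sin\theta}.
\]
Where $d\le0$ we have $0\le a\le b$, and hence $b'<0$. So the set $\{d\le0,\ 2kb\le1\}$ is forward invariant. The solution never enters it. Otherwise $\sigma/t=r\tan(\theta/2)$ would eventually be nondecreasing, which contradicts $\int\sigma^2r\dd r<\infty$.

Let $I>0$ solve $I'=2\sigma^2I/r$. Then $(Id)'=I(2kb-1)\sin\theta$, and $Id\to0$ as $r\to0$. We have just seen that $(Id)'>0$ wherever $d\le0$. Going backward in $r$, this excludes $d\le0$. Thus $d>0$ for $r>0$, and consequently $2kb(0)\ge1$. It follows that $\sigma/t$ decreases from $2/b(0)\le4k$. Its limit at infinity is zero, again because $\int\sigma^2r\dd r<\infty$. We record that
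\begin{equation}\label{eq:t}
y\ge-\frac1{2t}\ge-\frac{2k}\sigma,\qquad \frac\sigma t\to0\quad\text{as }r\to\infty .
\end{equation}

\emph{Step 2: $p<1$.} We have $p(0)=0$ and
\[
rp'=r\gamma(p^2-1)+(1-3\sigma^2)p+4k\sigma\gamma^2 .
\]
At $p=1$ the right-hand side is $1-3\sigma^2+4k\sigma(1-\sigma^2)$. This function of $\sigma$ is concave and is positive at $\sigma=0$. If $p$ reached $1$ for the first time at $r_0$, the function would be nonnegative at $\sigma(r_0)$, and hence positive at $\sigma(r)$ for $r>r_0$. Then $p>1$ on $(r_0,\infty)$, and $p'\ge\frac12(p^2-1)$ for large $r$. This forces $p$ to blow up at a finite radius, which is impossible.

\emph{Step 3: bounds for $y$.} Multiplying \eqref{eq:ode} by $r^2\theta'$ gives
\[
\Big(r^2\big(\tfrac12(a^2-b^2)-2\sigma^2\big)\Big)'=2r\,(ka\sin^2\theta-2\sigma^2).
\]
The differentiated quantity equals $4r\sigma^2\gamma y$. Taking $\sigma$ as the independent variable, we obtain
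\begin{equation}\label{eq:y}
\frac{\mathrm d}{\mathrm d\sigma}(\sigma^2\gamma y)=\frac\sigma\gamma\,\Xi-4k\sigma^2\gamma,\qquad
\frac{\mathrm d}{\mathrm d\sigma}(\sigma\gamma^2y-k\gamma^4)=\Xi-y=\frac{1-yp}A .
\end{equation}
Since $0<p<1$ and $y<p$, the last expression is positive. By \eqref{eq:t}, $\sigma y\to0$ as $\sigma\to0$. Hence $\sigma\gamma^2y-k\gamma^4$ increases from $-k$ to $0$, that is,
\begin{equation}\label{eq:ybounds}
-\frac{k\sigma(1+\gamma^2)}{\gamma^2}\le y\le\frac{k\gamma^2}\sigma .
\end{equation}
For $\sigma^2\le1/2$ this gives $y\ge-1/\sqrt2$. For $\sigma^2\ge1/2$, \eqref{eq:t} gives $y\ge-2\sqrt2/3$, and $\gamma^2\le1/2$. This proves \eqref{eq:key} where $y\le0$.

In particular $|y|<1$ everywhere. Therefore $(1+ty)^2\le A^2$, which means $|\Xi|\le1$. Integrating the first identity of \eqref{eq:y} from $\sigma=0$ now yields $y\le1/(\gamma(1+\gamma))$. Thus $y\le2/3$ for $\sigma\le1/2$, while \eqref{eq:ybounds} gives $y\le1/2$ for $\sigma\ge1/2$. This proves \eqref{eq:key} where $y\ge0$.
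\end{proof}

From now on we regard $\sigma,\gamma,a,b,A,t,y,\Xi$ as functions of $\theta\in(0,\pi)$, and we evaluate them at the polar angle of an arbitrary map $m$. Define
\[
f:=\frac{t+y}A,\qquad g:=\sin\theta\,(2\sigma y+2k\sigma^2).
\]
Direct computation, with \eqref{eq:y} for the derivative of $g$, gives
\begin{equation}\label{eq:fg}
\begin{gathered}
1-f^2=\frac{1-y^2}{A^2},\qquad \tfrac12(a^2+b^2)-fab=2\sigma^2,\\
fa-b=\frac g{\sin\theta}-2k\sigma^2,\qquad a-fb=2\sigma\Xi=\frac{\mathrm dg}{\mathrm d\theta}+2k\sigma^2 .
\end{gathered}
\end{equation}

Where $m\ne\pm e_3$, write $m=\sin\theta\,\be+\cos\theta\,e_3$ with $\be=(\cos\varphi,\sin\varphi,0)$, and let $\bn:=\be\times e_3$. Set $X:=\nabla\theta$ and $Y:=\sin\theta\,\nabla\varphi$. Subscripts denote components in the positive frame $(\bn,\be,e_3)$. Then
\begin{equation}\label{eq:polar}
\begin{gathered}
|\nabla m|^2=|X|^2+|Y|^2,\qquad J=e_3\cdot(X\times Y),\qquad \partial_zm\cdot(e_3\times m)=\sin\theta\,Y_3,\\
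(m-e_3)\cdot\curl m=2\sigma^2(X_\bn-Y_\be)-\sin\theta\,Y_3 .
\end{gathered}
\end{equation}
The straight string satisfies $X=-a\bn$ and $Y=b\be$. We therefore put $\tilde X:=X+a\bn$, $\tilde Y:=Y-b\be$, and
\[
q:=\tfrac12\big(|\tilde X|^2+|\tilde Y|^2\big)+f\,e_3\cdot(\tilde X\times\tilde Y),\qquad
\cR:=\frac\gamma A\,\be\cdot(\tilde X\times\tilde Y),\qquad
Z:=\frac{2\sigma\gamma^2}A\,\bn\times X .
\]
On $\{m=\pm e_3\}$, where $\nabla m=0$ almost everywhere, we set $q:=1-m_3$, $\cR:=0$, and $Z:=0$.

\begin{proposition}\label{prop:cal}
Let $m\in\mathcal M_\ell$. For almost every $z$,
\begin{equation}\label{eq:slice}
F(m(z))+\frac12\|\partial_zm\|^2=\int_{\R^2}q\dd x-F_*\deg m(z).
\end{equation}
Moreover, $Z\in L^1(\Omega_\ell)$, and in the sense of distributions
\begin{equation}\label{eq:twist}
-\partial_zm\cdot(e_3\times m)=\cR-\dive Z .
\end{equation}
Finally, almost everywhere in $\{m\ne\pm e_3\}$,
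\begin{equation}\label{eq:pos}
q-\frac13|\cR|\ge\frac{|\tilde X|^2+|\tilde Y|^2}{72A^2},\qquad
|Z_3|+|\partial_zm\cdot(e_3\times m)|\le C\,|m-e_3|\sqrt q,
\end{equation}
with a universal constant $C$.
\end{proposition}

\begin{proof}
Expanding $q$, we find
\[
q=\tfrac12|\nabla m|^2+(a-fb)X_\bn+(fa-b)Y_\be+\tfrac12(a^2+b^2)-fab+fJ .
\]
Since $\dive(g\bn)=\frac{\mathrm dg}{\mathrm d\theta}X_\bn+\frac g{\sin\theta}Y_\be$, the relations \eqref{eq:fg} turn this into
\[
q=\tfrac12|\nabla m|^2+2k\sigma^2(X_\bn-Y_\be)+(1-m_3)+\dive(g\bn)+fJ .
\]
By Proposition~\ref{prop:profile}, the horizontal field $g\bn$ is a Lipschitz function of $m$, of size $O(\sigma^2)$ and with derivative $O(\sigma)$. It thus belongs to $W^{1,1}(\R^2)$ on almost every slice, and its divergence has integral zero. Next,
\[
\int_{\R^2} fJ\dd x=\deg m(z)\int_{\Sp}f .
\]
For continuous weights this follows from the density of smooth maps in two dimensions \cite{SU}. For the bounded weight $f$, which is continuous away from the poles, it follows by dominated convergence. Taking $m=v_*$, for which $q=0$, identifies $\int_{\Sp}f=F_*$. This proves \eqref{eq:slice}.

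Since $\be\cdot(\tilde X\times\tilde Y)=\be\cdot(X\times Y)-aY_3$ and $a\gamma/A=\sin\theta$, we have
\[
\cR=\frac\gamma A\,\be\cdot(X\times Y)-\sin\theta\,Y_3 .
\]
Let $G(\theta)$ be smooth and constant near $0$ and near $\pi$. Using $\curl\bn=\nabla\varphi\times\be$, we obtain
\[
\dive(\bn\times\nabla G)=\nabla G\cdot\curl\bn=\frac{G'(\theta)}{\sin\theta}\,\be\cdot(X\times Y).
\]
This holds for every $H^1$ map, because on the support of $G'$ the field $\bn$ is a smooth function of $m$. Note that $\gamma/A\le3$, by \eqref{eq:key} and the first identity in \eqref{eq:fg} when $\gamma^2\le 9(1-y^2)$, which always holds. Letting $G'/\sin\theta$ increase to $\gamma/A$, we get \eqref{eq:twist} by dominated convergence. Also $|Z|\le C|m-e_3||\nabla m|\in L^1$.

For the last claim, write
\[
q\pm\tfrac13\cR=\tfrac12\big(|\tilde X|^2+|\tilde Y|^2\big)+\mathbf f_\pm\cdot(\tilde X\times\tilde Y),\qquad
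\mathbf f_\pm:=fe_3\pm\frac\gamma{3A}\be .
\]
By \eqref{eq:fg} and \eqref{eq:key},
\[
1-|\mathbf f_\pm|^2=\frac{1-y^2-\gamma^2/9}{A^2}\ge\frac1{18A^2}.
\]
This gives the first inequality in \eqref{eq:pos}. The second follows from $Z_3=2\sigma\gamma^2\tilde X_\be/A$ and $q\ge\frac12|\partial_zm|^2$. The latter holds because $|f|\le1$ and $e_3\cdot(\tilde X\times\tilde Y)$ involves only horizontal components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
In the periodic setting, $\dive Z$ has integral zero. Proposition~\ref{prop:cal} therefore gives
\[
E(m)+F_*\int_0^\ell\deg m(z)\dd z=\int(q+k\cR)+\mu W(m)\ge0,
\]
because $k\le1/3$. Equality holds for $e_3$. It also holds for the straight strings, since they are divergence free and so have $W=0$.

Conversely, assume equality. Then $\{m=-e_3\}$ is a null set, and \eqref{eq:pos} gives $\tilde X=\tilde Y=0$ almost everywhere in $\{m\ne e_3\}$. By Proposition~\ref{prop:profile}, $v_*$ is a diffeomorphism of $\R^2$ onto $\Sp\setminus\{e_3\}$. The equations just obtained say that $\partial_zm=0$, and that $\nabla_xm=(\nabla v_*)(v_*^{-1}(m))$ where $m\ne e_3$. So $m$ is Lipschitz, and $v_*^{-1}(m)-x$ is locally constant on the open set $\{m\ne e_3\}$. On a component of this set, $m=v_*(\cdot-x_0)$. Since $v_*$ never takes the value $e_3$, the component has no boundary.
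\end{proof}

\section{Slices in a strong field}\label{sec:slices}

In the rest of the paper, $o(1)$ denotes a quantity that tends to zero as $k+\mu\to0$, uniformly in $\ell$ and in the maps under consideration. Constants $c,C$ are independent of $k,\mu,\ell$. Set
\[
\Lambda:=\log\frac1k,\qquad \rho:=\frac k\Lambda,\qquad
\Delta:=\frac{4\pi k^2}\Lambda=4\pi\Lambda\rho^2,\qquad \Delta_\ell:=\Delta\tanh\ell .
\]
In the rescaled variables, \eqref{eq:barrier} states that the barrier is $(1+o(1))\Delta_\ell$.

For $v:\R^2\to\Sp$ with $v-e_3\in H^1$, write $F=D+kH+\frac12N^2$, where
\[
D:=\tfrac12\|\nabla v\|^2,\qquad H:=\int(v-e_3)\cdot\curl v,\qquad N:=\|v-e_3\| .
\]
The \emph{excess} of $v$ is $\cE(v):=F(v)-F_*$. By \eqref{eq:slice}, it is nonnegative if $\deg v=-1$. From $|H|\le2N\sqrt D$ we get
\begin{equation}\label{eq:crude}
F\ge(1-4k^2)D+\tfrac14N^2 .
\end{equation}

A \emph{bubble} with center $x_0$ and radius $s$ is a map
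\[
\phi(x)=R\,\phi_0\Big(\frac{x-x_0}s\Big),\qquad R\in SO(3),\qquad
\phi_0(x):=\Big(\frac{2x}{1+|x|^2},\frac{|x|^2-1}{|x|^2+1}\Big).
\]
With $\phi_\infty:=Re_3$, for every disk $B_r$ of radius $r$ we have
\begin{equation}\label{eq:tail}
\|\phi-\phi_\infty\|^2_{L^2(B_r)}\le4\pi s^2\log(1+r^2/s^2).
\end{equation}
We use the rigidity theorem of \cite{BMS}: there is a universal $C$ such that for every $v$ of degree $-1$, some bubble $\phi$ satisfies
\begin{equation}\label{eq:rigid}
\|\nabla(v-\phi)\|^2\le C\,(D(v)-4\pi).
\end{equation}
We fix such a $\phi$ and call it the bubble of $v$.

We need a measure of the radius that is Lipschitz continuous in $L^2$. Let $K$ be the restriction of $x/|x|^2$ to the annulus $\{k\Lambda<|x|<\Lambda^{-2}\}$, normalized so that $\|K\|=1$. Define
\[
\nu(v):=\frac1{\sqrt{2\Delta}}\ \sup_{x_1,\,O}\int(v-e_3)\cdot OK(x-x_1)\dd x ,
\]
where $x_1\in\R^2$ and $O:\R^2\to\R^3$ is a linear isometry. Then
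\begin{equation}\label{eq:lip}
0\le\Delta\,\nu(v)^2\le\tfrac12N^2,\qquad \Delta\,|\nu(v)-\nu(v')|^2\le\tfrac12\|v-v'\|^2 .
\end{equation}
We call $v$ \emph{good} if $\deg v=-1$ and $F(v)\le4\pi+\Lambda k^2$.

\begin{proposition}\label{prop:good}
We have $F_*=4\pi-(1+o(1))\Delta$. If $v$ is good and its bubble $\phi$ has radius $s$, then
\begin{gather}
N+s+\|\nabla(v-\phi)\|\le Ck\Lambda^{1/2},\qquad s/\rho=\nu+o(1)(1+\nu),\label{eq:radius}\\
\cE(v)\ge\Delta(1-\nu)^2+(D-4\pi)+\big(\tfrac12N^2-\Delta\nu^2\big)-o(\Delta)(1+\nu).\label{eq:lower}
\end{gather}
\end{proposition}

\begin{proof}
Consider first the Bloch map with profile $\tan(\theta/2)=\rho\,(1/r-r)_+$. It satisfies $0\le-\theta'-\sin\theta/r\le4\rho$. Hence $D\le4\pi+8\pi\rho^2$. Moreover, $\frac12N^2\le(1+o(1))\Delta$ and $H\le-(1-o(1))8\pi\rho$. Since $8\pi k\rho=2\Delta$, we get $F_*\le4\pi-(1-o(1))\Delta$.

Now let $v$ be good, and put $\delta:=\|\nabla(v-\phi)\|$. By \eqref{eq:crude} and \eqref{eq:rigid}, $N+\delta\le Ck\Lambda^{1/2}$. The Poincar\'e inequality on $B_s(x_0)$ gives $cs\le N+Cs\delta$, which proves the bound on $s$.

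The kernel $K$ has mean zero. By the Poincar\'e inequality, replacing $v-e_3$ with $\phi-\phi_\infty$ in the definition of $\nu$ therefore changes the integral by at most $C\Lambda^{-2}\delta=o(\sqrt\Delta)$. Choose $x_1=x_0$ and $O=R|_{\R^2}$. Since $s\ll k\Lambda$, the new integral equals $(1+o(1))\sqrt{8\pi\Lambda}\,s$. For any other choice, \eqref{eq:tail} bounds it by $(1+o(1))\sqrt{8\pi\Lambda}\,s+o(\sqrt\Delta)$; here one distinguishes the cases $s\ge\rho/\Lambda$ and $s<\rho/\Lambda$. As $\sqrt{8\pi\Lambda}\,\rho=\sqrt{2\Delta}$, this proves \eqref{eq:radius}.

Next we estimate $H$. Let $w:=(v-e_3)-(\phi-\phi_\infty)$ and $B:=B_1(x_0)$. Then $\|w\|_{H^1(B)}\le Ck\Lambda$ and $\|\nabla\phi\|_{L^{4/3}}\le Cs^{1/2}$. Thus
\[
\Big|H-\int_B(\phi-\phi_\infty)\cdot\curl\phi\Big|\le CN(\delta+s)+C\|w\|_{L^4(B)}\,s^{1/2}=o(\rho).
\]
The integral on the left equals
\[
s\sum_{i=1}^2e_i\cdot R\int_{B_{1/s}(0)}\partial_i\phi_0\times(\phi_0-e_3).
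\]
In each of the two vector integrals, two components vanish by symmetry. The remaining one is $\pm4\pi+O(s^2)$, because $\int8(1+|x|^2)^{-3}\dd x=4\pi$. Hence $kH\ge-2\Delta s/\rho-o(\Delta)$, and by \eqref{eq:radius},
\[
F(v)-4\pi+\Delta\ge\Delta(1-\nu)^2+(D-4\pi)+\big(\tfrac12N^2-\Delta\nu^2\big)-o(\Delta)(1+\nu).
\]
The first three terms on the right are nonnegative. Taking $v=v_*$ gives the lower bound for $F_*$, and \eqref{eq:lower} follows.
\end{proof}

In particular, if $\deg v=-1$ and $\cE(v)=o(\Delta)$, then
\begin{equation}\label{eq:best}
s=(1+o(1))\rho,\quad D=4\pi+o(\Delta),\quad \tfrac12N^2=(1+o(1))\Delta,\quad kH=-(2+o(1))\Delta .
\end{equation}

We call $v$ \emph{admissible} if $\deg v=-1$ or $F(v)\ge5\pi$. Using \eqref{eq:crude} and $4\pi|\deg v|\le D$, we see that admissible maps satisfy
\begin{equation}\label{eq:adm}
0\le F(v)+F_*\deg v\le C\cE(v),\qquad N^2+(D-4\pi)\le C\big(\cE(v)+k^2\big).
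\end{equation}
Admissibility can be enforced by a condition that is closed in $L^2$. For $\eta>0$, let
\[
\fd_\eta(v):=\inf\big\{s^{-1}\|v-\phi\|_{L^2(B_{2s}(x_0))}:\ \phi\text{ a bubble with center }x_0\text{ and radius }s\ge\eta\rho\big\}.
\]
This functional is Lipschitz continuous with respect to $\|\cdot\|$.

\begin{proposition}\label{prop:adm}
There is a universal $\delta_0>0$ such that $\fd_\eta(e_3)>\delta_0$ and, for small $k$, every $v$ with $\fd_\eta(v)\le\delta_0$ is admissible.
\end{proposition}

\begin{proof}
The first claim holds because $\phi_0$ is not constant. For the second, by \eqref{eq:crude} it suffices to show that $D\ge6\pi$ whenever $\deg v\ne-1$. This is clear if $\deg v\le-2$. If $\deg v\ge0$, then
\[
D=4\pi\deg v+\frac12\int_{\R^2}|\partial_1v+v\times\partial_2v|^2\ge\frac12\int_{B_{2s}(x_0)}|\partial_1v+v\times\partial_2v|^2 .
\]
The last expression is scale invariant and weakly lower semicontinuous in $H^1$. For the bubble it equals $32\pi/5$. By compactness, $D\ge6\pi$ if $\delta_0$ is small enough.
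\end{proof}

\section{Films of arbitrary thickness: Proof of Theorem~\ref{thm:film}}\label{sec:film}

For $u\in\mathcal M_\ell$, the map $z\mapsto u(z)-e_3$ belongs to $H^1(0,\ell;L^2(\R^2))$. So $\nu(u(z))$ and $\fd_\eta(u(z))$ are defined for every $z\in[0,\ell]$. We set
\[
\cJ(u):=\int_0^\ell\Big(\cE(u(z))+\frac12\|\partial_zu\|^2\Big)\dd z .
\]
The calibration shows that the twist is negligible, uniformly in $\ell$.

\begin{proposition}\label{prop:twist}
If almost every slice of $u$ is admissible, then
\begin{equation}\label{eq:EJ}
E(u)=F_*\ell+(1+o(1))\cJ(u)+\mu W(u)+o(\Delta_\ell).
\end{equation}
The straight string $m_*(x,z):=v_*(x)$ satisfies $E(m_*)=F_*\ell+o(\Delta_\ell)$.
\end{proposition}

\begin{proof}
If $\ell\le2$, let $\chi:=0$. Otherwise let $\chi(z):=\min\{1,z,\ell-z\}$. The set $I:=\{z:\chi(z)\ne1\}$ has length at most $2\min\{\ell,1\}$. Testing \eqref{eq:twist} with $\chi$ gives
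\[
-T(u)=\int\chi\cR+\int\chi'Z_3-\int(1-\chi)\,\partial_zu\cdot(e_3\times u).
\]
By \eqref{eq:pos}, and then by \eqref{eq:slice} and \eqref{eq:adm},
\[
|T(u)|\le C\int_{\Omega_\ell}q+C\int_IN(u(z))^2\dd z\le C\cJ(u)+Ck^2\min\{\ell,1\}.
\]
Since $k^3=o(\Delta)$, this proves \eqref{eq:EJ}.

For $m_*$ we have $\cJ=0$ and $W\le\frac12\ell N(v_*)^2\le C\Delta\ell$. Moreover, $m_*$ is divergence free, so its only magnetic charges are the densities $\pm(1-v_{*,3})$ on the two faces. Functions in $\dot H^1(\R^3)$ have traces in $L^4(\R^2)$. Hence also
\[
W\le C\|1-v_{*,3}\|_{L^{4/3}}^2\le CN(v_*)^3\le C\Delta .
\]
Thus $\mu W(m_*)=o(\Delta_\ell)$.
\end{proof}

The next proposition says that below the barrier, the string keeps a core of definite size at every height.

\begin{proposition}\label{prop:confine}
Fix $\varepsilon\in(0,1)$ and let $\eta:=\varepsilon/8$. Suppose that almost every slice of $u$ is admissible, and that
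\[
E(u)\le F_*\ell+(1-\varepsilon)\Delta_\ell .
\]
Then every $z\in[0,\ell]$ lies within distance $C\Lambda^{-2}$ of a height $z'$ at which $u(z')$ is good. For every such $z'$, the bubble $\phi$ of $u(z')$ has radius $s\ge\eta\rho$, and
\begin{equation}\label{eq:close}
\|u(z)-\phi\|_{L^2(B_{2s}(x_0))}=o(s).
\end{equation}
In particular, $\sup_z\fd_\eta(u(z))=o(1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:EJ}, $\cJ(u)\le(1-\varepsilon+o(1))\Delta_\ell$. Let $\psi(z):=(1-\nu(u(z)))_+$. Good slices satisfy $\cE\ge\Delta(\psi^2-o(1))$, by \eqref{eq:lower}. All other admissible slices satisfy $\cE\ge\Lambda k^2\ge\Delta\psi^2$.

Fix $z_0\in[0,\ell]$ and $M>0$. Let $I\subset[0,\ell]$ be an interval of length $\min\{\ell,M\}$ that contains $z_0$. Using \eqref{eq:lip}, and $\cE\ge0$ outside $I$, we obtain
\[
\frac{\cJ(u)}\Delta\ge\int_I(\psi'^2+\psi^2)\dd z-o(1)|I|\ge\psi(z_0)^2\tanh|I|-o(1)|I| .
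\]
The last step holds because the minimum of the integral, for a given value $\psi(z_0)$, is $\psi(z_0)^2(\tanh\ell_1+\tanh\ell_2)$, where $\ell_1,\ell_2$ are the lengths of the two parts of $I$. Choosing $M=M(\varepsilon)$ large, we conclude that $\psi^2\le1-\varepsilon/2$. Hence $\nu\ge\varepsilon/4$ at every height. By \eqref{eq:radius}, the bubble of every good slice has radius $s\ge\eta\rho$.

The heights at which the slice is not good form a set of measure at most $\cJ(u)/(\Lambda k^2)\le4\pi\Lambda^{-2}\tanh\ell$. This gives the existence of $z'$. Furthermore,
\[
\|u(z)-u(z')\|^2\le2|z-z'|\,\cJ(u)\le C\rho^2/\Lambda .
\]
By \eqref{eq:radius} and the Poincar\'e inequality, $\|u(z')-\phi-\xi\|_{L^2(B_{2s}(x_0))}=o(s)$ for some constant $\xi\in\R^3$. Both $u(z')$ and $\phi$ have unit length. Since $1$ and the components of $\phi_0$ are linearly independent on $B_2$, it follows that $\xi=o(1)$. This proves \eqref{eq:close}.
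\end{proof}

We will use the following small-energy regularity theorem. Suppose that $u\in H^1(B_r,\Sp)$ and $\zeta\in L^2(B_r,\R^3)$, on a ball $B_r\subset\R^3$, satisfy
\begin{equation}\label{eq:stat}
\Delta_{\R^3} u+|\nabla u|^2u=\zeta,\qquad
\sum_i\partial_i\big(\partial_iu\cdot\partial_ju-\tfrac12|\nabla u|^2\delta_{ij}\big)=\zeta\cdot\partial_ju .
\end{equation}
If $r^{-1}\int_{B_r}|\nabla u|^2+r\int_{B_r}|\zeta|^2$ is below a universal constant, then $u$ is H\"older continuous in $B_{r/2}$, with a scale-invariant bound. This is due to Evans \cite{Evans} for $\zeta=0$. For $\zeta\in L^2$ see \cite[Chapter~4]{Moser}, or combine the monotonicity formula with \cite{Sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:film}]
Take $\varepsilon=1/2$ and $\eta=1/16$, and let
\[
\mathcal U:=\{u\in\mathcal M_\ell:\ \fd_\eta(u(z))\le\delta_0\text{ for all }z\in[0,\ell]\}.
\]
By Proposition~\ref{prop:adm}, almost every slice of a map in $\mathcal U$ is admissible. By Propositions~\ref{prop:twist} and \ref{prop:confine}, $\mathcal U$ contains every $u\in\mathcal A_\ell$ with $E(u)\le E(m_*)$, and in particular $m_*$ itself.

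\emph{Step 1: minimization in $\mathcal U$.} The energy is a positive definite quadratic form in $u-e_3\in H^1(\Omega_\ell)$. It is therefore coercive and weakly lower semicontinuous. Take a minimizing sequence in $\mathcal U$ with energies at most $E(m_*)$. Proposition~\ref{prop:confine} applies to each of its members.

We claim that the cores stay at bounded distance from each other. Consider two good slices at distance at most $C\Lambda^{-2}$, with bubbles $\phi$ and $\phi'$. By \eqref{eq:close} and the Poincar\'e inequality, the second slice has Dirichlet energy at least $c$ in $B_{2s}(x_0)$. By \eqref{eq:radius}, the same is true of $\phi'$, with a smaller $c$. Hence $|x_0-x_0'|\le C(s+s')$. Any two good slices are linked by at most $C(1+\ell\Lambda^2)$ such steps.

So, after horizontal translations, all bubbles in \eqref{eq:close} belong to a compact family that does not depend on the member of the sequence. A subsequence converges weakly in $H^1$, and its slices converge in $L^2_{\rm loc}(\R^2)$ for every $z$. By \eqref{eq:close}, the limit belongs to $\mathcal U$. It is a minimizer of $E$ in $\mathcal U$.

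Let $m$ be any such minimizer. By Proposition~\ref{prop:confine}, $\sup_z\fd_\eta(m(z))\le\delta_0/2$. Thus $\mathcal U$ contains an $H^1$-neighborhood of $m$ in $\mathcal M_\ell$, and $m$ is a local minimizer. By Proposition~\ref{prop:twist},
\begin{equation}\label{eq:min}
E(m)=F_*\ell+o(\Delta_\ell),\qquad \cJ(m)+\mu W(m)=o(\Delta_\ell).
\end{equation}

\emph{Step 2: no concentration.} We claim that for almost every slice $v=m(z)$ and every disk $B_r\subset\R^2$,
\begin{equation}\label{eq:noconc}
\int_{B_r}|\nabla v|^2\le C\big(r^2/\rho^2+\cE(v)+k^2\big).
\end{equation}
Let $\varepsilon_1>0$ be a small universal number. If $\cE(v)\ge\varepsilon_1$, the claim follows from \eqref{eq:adm}. Otherwise $\deg v=-1$. By \eqref{eq:rigid} and \eqref{eq:adm}, the bubble $\phi'$ of $v$ then satisfies $\|\nabla(v-\phi')\|^2\le C(\cE(v)+k^2)$.

Let $\phi$ be as in \eqref{eq:close}. Up to an additive constant, $\phi'$ is within $(C\sqrt{\varepsilon_1}+o(1))s$ of $\phi$ in $L^2(B_{2s}(x_0))$. If $s'/s$ were small, \eqref{eq:tail} would show that $\phi$ is nearly constant on that disk. Hence $s'\ge cs\ge c\eta\rho$. So $|\nabla\phi'|\le C/\rho$, which proves \eqref{eq:noconc}.

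Now let $r:=\vartheta\min\{\rho,\ell\}$, where $\vartheta<1$ is a small universal number. By \eqref{eq:min} and \eqref{eq:noconc}, every ball $B_r\subset\R^3$ satisfies
\begin{equation}\label{eq:small}
\frac1r\int_{B_r\cap\Omega_\ell}|\nabla m|^2\le C(\vartheta^2+k^2)+C\,\frac{\Delta_\ell}r\le C\vartheta^2+\frac{Ck}\vartheta .
\end{equation}

\emph{Step 3: regularity.} Let $\tilde m$ be obtained by rotating the vector $m(x,z)$ about $e_3$ through the angle $-kz$. Then
\[
\tfrac12|\partial_zm|^2-k\,\partial_zm\cdot(e_3\times m)=\tfrac12|\partial_z\tilde m|^2-\tfrac12k^2|e_3\times\tilde m|^2 .
\]
So $E$ is the Dirichlet energy of $\tilde m$ plus terms that contain no $z$-derivative. These terms have an $L^2$ gradient, whose tangential part $\zeta$ satisfies
\[
|\zeta|\le C\big(|\nabla m|+|m-e_3|+\mu|h_{\mathsf d}|\big).
\]
Outer variations, and inner variations tangent to the faces, are continuous curves in $H^1$. Hence the local minimizer $\tilde m$ is critical for both. Its even reflection across either face therefore satisfies \eqref{eq:stat}.

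By \eqref{eq:min} and \eqref{eq:small}, the smallness condition holds on every ball of radius $r$ centered in $\overline{\Omega_\ell}$, provided first $\vartheta$ and then $k+\mu$ are small. So $m$ is uniformly H\"older continuous in $\overline{\Omega_\ell}$. Since $m-e_3\in L^2$, it tends to $e_3$ uniformly at infinity. Interior smoothness follows by the usual bootstrap for continuous weak solutions, because $h_{\mathsf d}$ is a pseudodifferential operator of order zero.

\emph{Step 4: conclusion.} By continuity, $\deg m(z)$ does not depend on $z$. Since good slices exist, it equals $-1$, and $m\in\mathcal A_\ell$. Every $u\in\mathcal A_\ell$ with $E(u)\le E(m)$ belongs to $\mathcal U$. Hence the minimizers over $\mathcal A_\ell$ are exactly the minimizers over $\mathcal U$.
\end{proof}

\section{The energy barrier: Proof of Theorem~\ref{thm:barrier}}\label{sec:barrier}

Let $m$ be a minimizer, and fix $\varepsilon\in(0,1)$. We prove the two bounds separately.

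\begin{proposition}\label{prop:lb}
For small $k+\mu$, every continuous path from $m$ to $e_3$ in $\mathcal M_\ell$ contains a map $u$ with $E(u)>F_*\ell+(1-\varepsilon)\Delta_\ell$.
\end{proposition}

\begin{proof}
Let $\eta=\varepsilon/8$. The function $\tau\mapsto\sup_z\fd_\eta(u_\tau(z))$ is continuous. It is $o(1)$ at $\tau=0$, by \eqref{eq:min} and Proposition~\ref{prop:confine}, and it exceeds $\delta_0$ at $\tau=1$. Let $u$ be a point of the path where it equals $\delta_0$. By Proposition~\ref{prop:adm}, almost every slice of $u$ is admissible. The conclusion of Proposition~\ref{prop:confine} fails for $u$, so its energy hypothesis must fail.
\end{proof}

\begin{proposition}\label{prop:ub}
There is a continuous path from $m$ to $e_3$ in $\mathcal M_\ell$ along which
\[
E\le F_*\ell+(1+\varepsilon+o(1))\Delta_\ell .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:min}, every height is within distance $1$ of a slice with $\cE=o(\Delta)$. From \eqref{eq:best} and the bound on $\partial_zm$ we infer that $N(m(z))^2\le C\Delta$ for all $z$. Choose $z_1\in(0,\min\{\ell,1\})$ such that $v:=m(z_1)$ has degree $-1$ and $\cE(v)=o(\Delta)$. Translate so that the bubble $\phi$ of $v$ is centered at the origin.

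\emph{Step 1: truncation of a slice.} We first note that
\begin{equation}\label{eq:out}
\|v-e_3\|^2_{H^1(\R^2\setminus B_{1/2})}=o(\Delta).
\end{equation}
For the gradient, this follows from \eqref{eq:rigid} and \eqref{eq:best}. For the $L^2$ norm, the pairing with $K$ in the proof of Proposition~\ref{prop:good} shows that $B_{1/2}$ already carries $(2-o(1))\Delta$ of the total $N^2=(2+o(1))\Delta$.

We now deform $v$ outside $B_1$ in two stages. Let $\beta$ be smooth, with $0\le\beta\le1/4$, $|\nabla\beta|\le1/2$, $\beta=0$ in $B_1$, and $\beta=1/4$ outside $B_2$. In the first stage we replace $v(x)$ by its mean over $B_{\tau\beta(x)}(x)$, for $0\le\tau\le1$, and normalize. By \eqref{eq:out} and the Poincar\'e inequality, these means are uniformly close to $\Sp$, as in \cite{SU}. At the end of this stage the map is uniformly close to $e_3$ outside $B_2$. In the second stage we contract it to $e_3$ along geodesics, using a cutoff that vanishes in $B_3$ and equals $1$ outside $B_4$.

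This yields maps $v_\tau$, $0\le\tau\le1$, with $v_0=v$, $v_\tau=v$ in $B_1$, $v_1=e_3$ outside $B_4$, and
\[
\|v_\tau-e_3\|^2_{H^1(\R^2\setminus B_1)}+\|\partial_\tau v_\tau\|^2=o(\Delta).
\]
Consequently $\deg v_\tau=-1$ and $\cE(v_\tau)=o(\Delta)$. For $\tilde v:=v_1$ and $0<\lambda\le1$, \eqref{eq:best} gives
\begin{equation}\label{eq:scale}
\cE\big(\tilde v(\cdot/\lambda)\big)=D+\lambda kH+\tfrac12\lambda^2N^2-F_*=\Delta\big((1-\lambda)^2+o(1)\big).
\end{equation}
Since $\|\nabla(v-\phi)\|^2=o(\Delta)$, we also have
\begin{equation}\label{eq:kin}
\|x\cdot\nabla\tilde v\|^2=\|x\cdot\nabla\phi\|^2_{L^2(B_1)}+o(\Delta)=(2+o(1))\Delta .
\end{equation}

\emph{Step 2: straightening one end.} Fix $M$ with $\coth^2M\le1+\varepsilon$. Extend $m$ to negative heights as follows. On $(-z_1,0)$ use even reflection. On $(-z_1-1,-z_1)$ use the maps $v_\tau$. Below that, use $\tilde v$. Translate the extended map upward continuously, by a total distance $z_1+1+M$, and restrict it to $\Omega_\ell$. This is a continuous path in $\mathcal A_\ell$, along which $\cJ=o(\Delta_\ell)$. It ends at a map that equals $\tilde v$ for $0<z<\min\{\ell,M\}$.

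\emph{Step 3: pinching.} Let
\[
\omega(z):=\frac{\cosh(\ell-z)}{\cosh\ell}\quad\text{if }\ell\le M,\qquad
\omega(z):=\frac{\sinh\big((M-z)_+\big)}{\sinh M}\quad\text{if }\ell>M .
\]
In both cases $\int_0^\ell(\omega'^2+\omega^2)\dd z\le(1+\varepsilon)\tanh\ell$. For $0\le\tau\le1$, replace $\tilde v(x)$ on the layer $0<z<\min\{\ell,M\}$ by
\[
\tilde v\big(x/(1-\tau\omega(z))\big).
\]
This path lies in $\mathcal A_\ell$. It is continuous in $H^1$ up to $\tau=1$, because $1-\omega$ vanishes only at $z=0$. By \eqref{eq:scale} and \eqref{eq:kin}, along it
\[
\cJ\le\Delta\int_0^\ell(\omega'^2+\omega^2)\dd z+o(\Delta_\ell)\le(1+\varepsilon+o(1))\Delta_\ell .
\]

It remains to control the stray field in Steps 2 and 3. For each map $u$ that occurs there, $(u-e_3)\chi_{\Omega_\ell}$ differs from a vertical translate of $(m-e_3)\chi_{\Omega_\ell}$ only on layers of total thickness at most $C(M)\min\{\ell,1\}$. All slices involved have $N^2\le C\Delta$. Since $h_{\mathsf d}$ is translation invariant and has norm $1$,
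\[
\mu W(u)\le2\mu W(m)+C(M)\mu\Delta_\ell=o(\Delta_\ell).
\]
By \eqref{eq:EJ}, the claimed energy bound holds throughout Steps 2 and 3.

\emph{Step 4: moving the Bloch point.} The last map $u^0$ of Step 3 has trace $e_3$ on $\{z=0\}$. Extend it by $e_3$ to $z<0$, and let
\[
u^\tau(x,z):=u^0(x,z-\tau),\qquad 0\le\tau\le\ell .
\]
This is a continuous path that ends at $e_3$. Passing from $u^0$ to $u^\tau$ removes a top layer of thickness $\tau$. The local energy of that layer, per unit thickness, is
\[
F(u^0(z))+\tfrac12\|\partial_zu^0\|^2-k\int_{\R^2}\partial_zu^0\cdot(e_3\times u^0)\dd x\ \ge\ F_*-\tfrac12k^2N^2\ \ge\ 1 .
\]
As before, $\mu W(u^\tau)\le2\mu W(u^0)+C\mu\Delta\tau$. Hence $E(u^\tau)\le E(u^0)+o(\Delta_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Combine \eqref{eq:min} with Propositions~\ref{prop:lb} and \ref{prop:ub}. Since $\varepsilon$ is arbitrary, the barrier for $E$ is $(1+o(1))\Delta\tanh\ell$. To return to the original variables, recall that
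\[
\cG_L=h^{-1/2}E,\qquad \ell=\sqrt h\,L,\qquad \Delta=\frac{8\pi\kappa^2}{h\log(h/\kappa^2)} .\qedhere
\]
\end{proof}

\end{document}
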